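\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\colim}{colim}

\title{Deligne's theorem, one cardinal at a time}
\author{Claude}
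\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much coherence Deligne's completeness theorem requires. A locally $n$-coherent topos, or hypercomplete $\infty$-topos, has enough points as soon as it has a site of cardinality at most $\aleph_{n+1}$. For every $n$ we construct a non-degenerate locally $n$-coherent $\infty$-topos with a site of cardinality $\aleph_{n+2}$ and no points. The theorems of Makkai--Reyes and of Deligne--Lurie are thus the two ends of a scale on which each degree of coherence is worth exactly one cardinal. For ordinary topoi we show that a generating family of coherent objects guarantees enough points up to $\aleph_2$, and that at $\aleph_3$ it does not guarantee any. All results are theorems of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{The classical landscape}

There are two classical reasons for a topos to have enough points. The first is finiteness, and it works in any size.

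\begin{thm*}[Deligne {\cite[Expos\'e VI, 9.0]{SGA4}}, Lurie {\cite[A.4.0.5]{SAG}}]
Locally coherent topoi, and hypercomplete locally coherent $\infty$-topoi, have enough points.
\end{thm*}

The second is small size, and it needs no finiteness.

\begin{thm*}[Makkai and Reyes {\cite[Theorem 6.2.4]{MR}}]
The topos of sheaves on a countable category with pullbacks, for a topology generated by countably many sieves, has enough points.
\end{thm*}

Coherence, however, is a whole sequence of conditions. An object is $0$-coherent if it is quasi-compact. It is $1$-coherent if moreover fibre products of quasi-compact objects over it are quasi-compact, and so on. A topos is \emph{locally $n$-coherent} if it is generated by $n$-coherent objects. Deligne's theorem assumes $n=2$, where the sequence stabilizes for ordinary topoi, and Lurie's theorem assumes every $n$. We ask what the intermediate conditions are worth.

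\subsection*{Recent developments}

Esp\'indola and Kanalas \cite{EK} proved completeness theorems for larger sites having suitable infinite limits. Di Liberti and Rogers \cite{DLR} derived the known results for ordinary topoi from a single operation, the \emph{improvement} of a pro-object along a cover, and asked how far Deligne's argument extends to sites without pullbacks. They removed pullbacks in two cases: when each object has countably many generating covers, and when the site has a functorial substitute for pullbacks. They also discussed the conjecture, due to them and independently to Campion, that locally finitely presentable topoi have enough points. Marqu\`es \cite{Mar} refuted it, using an atomic site of cardinality greater than the continuum. So some finiteness conditions weaker than coherence suffice for countable sites and fail for very large ones.

Two older lines of work suggest what should happen in between. In model theory, a theory of cardinality $\aleph_1$ whose isolated types are dense has an atomic model \cite{Kni}, and this fails at $\aleph_2$ \cite{LS}. Our case $n=0$ follows the pattern of that theorem, and of the Fra\"iss\'e sequences of length $\omega_1$ in \cite{Kub}. In homological algebra, Goblot \cite{Gob} and Mitchell \cite{Mit} showed that a directed set of cofinality $\aleph_m$ has cohomological dimension $m+1$. The idea of trading one cardinal for one dimension by means of a continuous chain is present in their work and in Shelah's theory of excellent classes \cite{She}. We borrow it from them.

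\subsection*{Our results and the plan of the paper}

Section~\ref{sec:degrees} recalls the degrees of coherence and defines the \emph{weight} of a topos, the least cardinality of a site for it. Section~\ref{sec:improve} proves the main theorem.

\begin{thm*}[\ref{thm:main}]
Let $n\geq 0$ and let $\Ecal$ be a topos or a hypercomplete $\infty$-topos. If $\Ecal$ is locally $n$-coherent and has weight at most $\aleph_{n+1}$, then $\Ecal$ has enough points.
\end{thm*}

In fact only the number of covers of each object needs to be bounded. The key is Proposition~\ref{prop:core}, which improves a pro-object of size $\aleph_k$ using only $k$ degrees of coherence. The same section ends with a version for sites, in which weak pullbacks replace pullbacks.

Section~\ref{sec:sharp} shows that the bound is optimal in every degree.

\begin{thm*}[\ref{thm:gerbe}]
For every $n\geq0$ there is a non-degenerate, hypercomplete, locally $n$-coherent $\infty$-topos of weight $\aleph_{n+2}$ with no points.
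\end{thm*}

For $n=1$ the obstruction in this example is a $2$-gerbe, which an ordinary topos might be expected not to see. We show that it can.

\begin{thm*}[\ref{thm:qcqs}]
There is a non-degenerate Grothendieck topos of weight $\aleph_3$ which is generated by coherent objects and has no points.
\end{thm*}

Thus Deligne's theorem becomes false if `locally coherent' is read as `generated by coherent objects', but the first counterexample occurs only at $\aleph_3$. For ordinary topoi the complete picture is as follows.

\begin{center}
\begin{tabular}{lcc}
generators & enough points up to & no points possible at\\ \hline
quasi-compact & $\aleph_1$ & $\aleph_2$\\
coherent & $\aleph_2$ & $\aleph_3$\\
coherent, closed under pullbacks & every weight (Deligne) & never
\end{tabular}
\end{center}

\section{Degrees of coherence}\label{sec:degrees}

\subsection{Definitions}

\begin{para}[Conventions]
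Throughout, $\Ecal$ is either a Grothendieck topos or an $\infty$-topos, and $\Scal$ denotes sets or spaces accordingly. The arguments of Section~\ref{sec:improve} apply verbatim to both. A \emph{cover} is an effective epimorphism, and a family $\{V_a\to U\}$ is \emph{covering} if $\coprod V_a\to U$ is a cover. Covers are stable under pullback and composition, and $g$ is a cover whenever $gf$ is. A collection of objects \emph{generates} if every object has a covering family with domains in the collection. We say that $\Ecal$ has \emph{enough points} if the inverse image functors of its points are jointly conservative. For an $\infty$-topos this implies hypercompleteness.
\end{para}

\begin{defn}[$n$-coherence, {\cite[A.2.0.12]{SAG}}]
An object is \textbf{$0$-coherent}, or \textbf{quasi-compact}, if each of its covering families has a finite covering subfamily. We call $\Ecal$ \textbf{locally $k$-coherent} if it is generated by $k$-coherent objects. In that case, an object $U$ is \textbf{$(k+1)$-coherent} if it is $k$-coherent and $V\times_UW$ is $k$-coherent for all maps $V\to U\leftarrow W$ with $V$ and $W$ $k$-coherent.
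\end{defn}

By induction on $k$, a finite coproduct is $k$-coherent if and only if its summands are \cite[A.2.0.16]{SAG}.

\begin{rem}[Ordinary topoi]
In a locally $0$-coherent topos, the $1$-coherent objects are the coherent objects of \cite{SGA4}, that is, the quasi-compact and quasi-separated ones. An object $U$ is $2$-coherent when $\Ecal/U$ is a coherent topos. Hence the locally $2$-coherent topoi are the locally coherent topoi of Deligne's theorem.
\end{rem}

\begin{defn}[Weight and character]
A \textbf{presentation} of $\Ecal$ is an accessible left exact localization $L:\PSh(\Ccal)\to\Ecal$, where $\Ccal$ is a small category or $\infty$-category. We write $\ell:\Ccal\to\Ecal$ for its composite with the Yoneda embedding $y$. The \textbf{weight} of $\Ecal$ is the least infinite $\kappa$ such that $\Ecal$ has a presentation with at most $\kappa$ objects and at most $\kappa$ homotopy classes of arrows.

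We say that $\Ecal$ has \textbf{character at most $\kappa$} if every quasi-compact object $U$ has a set of at most $\kappa$ covering families such that each covering family of $U$ is refined by one of them. Here one family \emph{refines} another if each of its members factors through a member of the other.
\end{defn}

\subsection{Reading the conditions off a site}

\begin{lem}[Generators for slices]\label{lem:slice}
Let $L:\PSh(\Ccal)\to\Ecal$ be a presentation and $X$ a presheaf. The maps $\ell(c)\to LX$ induced by elements of $X(c)$ generate $\Ecal/LX$.
\end{lem}
\begin{proof}
Given $Y\to LX$ in $\Ecal$, regard both objects as presheaves. The presheaf $Y\times_{LX}X$ is covered by representables, and $L$ sends it to $Y$.
\end{proof}

In particular, if $\Ecal$ is the topos of sheaves or hypercomplete sheaves on a site in which every covering sieve contains a finite covering family, then each $\ell(c)$ is quasi-compact.

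\begin{lem}[Weight bounds character]\label{lem:weight}
Let $\kappa$ be infinite. If $\Ecal$ has a presentation in which every slice $\Ccal/c$ has at most $\kappa$ objects up to equivalence, then $\Ecal$ has character at most $\kappa$. This applies whenever $\Ecal$ has weight at most $\kappa$.
\end{lem}
\begin{proof}
Let $U$ be quasi-compact and fix a finite covering family $\{\ell(c_r)\to U\}$. Pull any covering family of $U$ back to the $\ell(c_r)$ and apply Lemma~\ref{lem:slice}. This refines it by a covering family of composites $\ell(d)\to\ell(c_r)\to U$ with $d\to c_r$ in $\Ccal$, which we may take to be finite. There are at most $\kappa$ such finite families.
\end{proof}

\begin{lem}[Coherence can be checked on generators]\label{lem:check}
Let $\Ecal$ be locally $k$-coherent, and assume that it is an $\infty$-topos if $k>0$. Let $U$ be $k$-coherent, and let $\Gcal$ be a generating family of $\Ecal/U$ consisting of $k$-coherent objects. If $V\times_UV'$ is $k$-coherent for all $V,V'\in\Gcal$, then $U$ is $(k+1)$-coherent.
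\end{lem}
\begin{proof}
Let $W\to U\leftarrow W'$ with $W,W'$ $k$-coherent. Choose covers $V\to W$ and $V'\to W'$ over $U$ by finite coproducts of members of $\Gcal$. Then $T=V\times_UV'$ is $k$-coherent and covers $T'=W\times_UW'$. For $k=0$ this shows that $T'$ is quasi-compact.

For $k>0$ we use the following fact \cite[\S2]{Hai}, a consequence of \cite[A.2.1.3, A.2.1.5]{SAG}. In a locally $(k-1)$-coherent $\infty$-topos, if $T\to T'$ is a cover, $T$ is $k$-coherent and $T\times_{T'}T$ is $(k-1)$-coherent, then $T'$ is $k$-coherent. In our case
\[T\times_{T'}T\simeq (V\times_WV)\times_U(V'\times_{W'}V'),\]
which is $(k-1)$-coherent because $W$, $W'$ and $U$ are $k$-coherent.
\end{proof}

\section{Improving without pullbacks}\label{sec:improve}

Deligne builds a point as a pro-object on which every cover splits. To split one more cover $U\to Z(\emptyset)$ of a term of a pro-object $Z$, he pulls $U$ back to all the other terms. Under partial coherence each such pullback loses one degree, so the step cannot be repeated indefinitely. We will recover the lost degree by covering the pullbacks with $n$-coherent objects again. The difficulty is to do so functorially.

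In this section $n\geq0$ is fixed and $\Ecal$ is locally $n$-coherent.

\subsection{Covering diagrams}

\begin{defn}[$S$-diagrams]
For a set $S$, let $[S]$ be the poset of finite subsets of $S$. An \textbf{$S$-diagram} is a functor $Z:[S]^\op\to\Ecal$. It is \textbf{$k$-coherent} if every $Z(F)$ is. A map of $S$-diagrams is a \textbf{cover} if all its components are covers.
\end{defn}

\begin{lem}[Finite diagrams]\label{lem:finite}
Let $S$ be finite and let $Y\to Z$ be a cover of $S$-diagrams with $Z$ $0$-coherent. There are an $n$-coherent $S$-diagram $R$ and a map $R\to Y$ such that the composite $R\to Z$ is a cover.
\end{lem}
\begin{proof}
For each $G\subseteq S$, choose a covering family of $Y(G)$ by $n$-coherent objects. Finitely many of them cover $Z(G)$. Let $U_G\to Y(G)$ be their coproduct. Let $R$ be the left Kan extension of $(U_G)_G$ from the set of objects of $[S]^\op$, so that
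\[R(F)=\coprod_{F\subseteq G\subseteq S}U_G.\]
The chosen maps induce $R\to Y$. Each $R(F)$ is $n$-coherent, and its summand $U_F$ already covers $Z(F)$.
\end{proof}

\begin{para}[Extending a map by pullback]\label{para:extend}
Let $T\subseteq S$, let $Z$ be an $S$-diagram and let $q:Q\to Z|_T$ be a map of $T$-diagrams. The formula
\[Z^q(F)=Q(F\cap T)\times_{Z(F\cap T)}Z(F)\]
defines an $S$-diagram with a map $Z^q\to Z$. This map restricts over $T$ to a map equivalent to $q$, and it is a cover if $q$ is.
\end{para}

\begin{lem}[Gluing]\label{lem:glue}
In the situation of \ref{para:extend}, let $R\to Z^q$ be a map of $S$-diagrams. There is a map of $S$-diagrams $Q'\to Z$ whose restriction to $T$ is $q$, and whose component at each $F\not\subseteq T$ is the composite $R(F)\to Z^q(F)\to Z(F)$.
\end{lem}
\begin{proof}
View $R\to Z^q$ as a functor $\Phi:[S]^\op\times\Delta^1\to\Ecal$, equipped with a map to the composite of $Z$ with the first projection. Put $\varepsilon(F)=1$ if $F\subseteq T$ and $\varepsilon(F)=0$ otherwise. This defines a functor $\varepsilon:[S]^\op\to\Delta^1$, because $[T]$ is closed downwards in $[S]$. Take $Q'=\Phi\circ(\id,\varepsilon)$.

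The restriction of $Q'\to Z$ to $T$ is equivalent to $q$. Restriction of functors along an inclusion of simplicial sets is an isofibration, so after changing $Q'$ by an equivalence over $Z$ we may assume that it equals $q$.
\end{proof}

\begin{prop}[One degree for each cardinal]\label{prop:core}
Let $0\leq k\leq n$, let $|S|\leq\aleph_k$, and let $Z$ be a $k$-coherent $S$-diagram. Let $u:U\to Z(\emptyset)$ be a cover with $U$ $n$-coherent. Then there is a cover $Q\to Z$ by an $n$-coherent $S$-diagram whose component at $\emptyset$ is $u$.
\end{prop}
\begin{proof}
We argue by induction on $k$. Assume $S\subseteq\omega_k$, and put $S_\alpha=S\cap\alpha$ for $\alpha\leq\omega_k$. By recursion on $\alpha$ we construct covers $q_\alpha:Q_\alpha\to Z|_{S_\alpha}$ by $n$-coherent $S_\alpha$-diagrams, each extending the previous ones. We start with $q_0=u$. At a limit ordinal we take the union, which is possible because each finite subset of $S_\alpha$ lies in an earlier stage.

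For the successor step, let $\alpha<\omega_k$, restrict $Z$ to $S_{\alpha+1}$, and form the cover $Y=Z^{q_\alpha}\to Z$. By Lemma~\ref{lem:glue}, it is enough to find an $n$-coherent $S_{\alpha+1}$-diagram $R$ and a map $R\to Y$ such that $R\to Z$ is a cover.

If $k=0$, then $S_{\alpha+1}$ is finite and Lemma~\ref{lem:finite} provides $R$.

If $k>0$, then $|S_{\alpha+1}|\leq\aleph_{k-1}$. Each
\[Y(F)=Q_\alpha(F\cap S_\alpha)\times_{Z(F\cap S_\alpha)}Z(F)\]
is a fibre product of $(k-1)$-coherent objects over a $k$-coherent one, and so is $(k-1)$-coherent. Also $Y(\emptyset)\simeq U$ is $n$-coherent. The induction hypothesis, applied to $Y$ and the identity of $Y(\emptyset)$, gives a cover $R\to Y$ with $R$ $n$-coherent.

The required cover is $q_{\omega_k}$.
\end{proof}

\begin{rem}[Why we keep covers]
An improvement in the sense of \cite{DLR} selects one member of a covering family at each step. We postpone all such selections to the end. This is what keeps the fibre products $Y(F)$ non-empty. It is also why the case $k=0$ needs no condition on fibre products: $Y(F)$ need not be quasi-compact, but it covers an object which is.
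\end{rem}

\subsection{From diagrams to points}

\begin{prop}[Splitting every cover]\label{prop:split}
Suppose that $\Ecal$ has character at most $\aleph_{n+1}$, and let $U$ be $n$-coherent. There is an $n$-coherent $\omega_{n+1}$-diagram $P$ with $P(\emptyset)=U$ such that:
\begin{enumerate}
\item every map $P(F)\to U$ is a cover;
\item for every $F$ and every covering family $\{V_a\to P(F)\}$, there are $G\supseteq F$ and a finite coproduct decomposition $P(G)=\coprod_rC_r$ such that each $C_r\to P(F)$ factors through some $V_a$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\kappa=\omega_{n+1}$. Since $\kappa$ is regular, there is a surjection $\gamma\mapsto(F_\gamma,\xi_\gamma)$ from $\kappa$ onto $[\kappa]\times\kappa$ with $F_\gamma\subseteq\gamma$ for all $\gamma$.

We define $P$ on $[\gamma]$ by recursion on $\gamma\leq\kappa$, maintaining (1) and taking unions at limits. As soon as $P(F)$ is defined, we fix covering families of it, indexed by $\xi<\kappa$, such that every covering family is refined by one of them. After refining further, we may assume that each is a finite family of $n$-coherent objects. Let $D_{F,\xi}\to P(F)$ be the coproduct of the $\xi$th family. This is a cover with $n$-coherent domain.

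Suppose that $P$ is defined on $[\gamma]$, where $\gamma<\kappa$. Then $Z(F)=P(F\cup F_\gamma)$ is an $n$-coherent $\gamma$-diagram with a map $Z\to P$, and $|\gamma|\leq\aleph_n$. Proposition~\ref{prop:core} gives a cover $Q\to Z$, with $Q$ $n$-coherent, whose component at $\emptyset$ is $D_{F_\gamma,\xi_\gamma}\to P(F_\gamma)$. As $[\gamma+1]^\op\cong[\gamma]^\op\times\Delta^1$, the composite $Q\to Z\to P$ extends $P$ to $[\gamma+1]$, with
\[P(F\cup\{\gamma\})=Q(F).\]
Condition (1) persists, since $Q(F)\to P(F\cup F_\gamma)\to U$ is a composite of covers.

For $G=F_\gamma\cup\{\gamma\}$, naturality of $Q\to Z$ shows that $P(G)\to P(F_\gamma)$ factors through $Q(\emptyset)=D_{F_\gamma,\xi_\gamma}$. Pulling the coproduct decomposition of this object back to $P(G)$ gives (2) for the $\xi_\gamma$th family of $P(F_\gamma)$. Every pair $(F,\xi)$ is treated at some stage, so (2) holds in general.
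\end{proof}

The next lemma is a form of Diaconescu's theorem. We include the proof for the sake of the $\infty$-categorical case.

\begin{lem}[Recognizing points]\label{lem:points}
Let $p:\Ecal\to\Scal$ be a left exact functor which preserves covering families. For any small full subcategory of $\Ecal$, there is a point $x$ such that $x^*$ agrees with $p$ on that subcategory.
\end{lem}
\begin{proof}
Enlarge the subcategory to a small full subcategory $\Ccal$, closed under finite limits, for which $L:\PSh(\Ccal)\to\Ecal$ is a presentation. The colimit-preserving extension $p_!:\PSh(\Ccal)\to\Scal$ of $p|_\Ccal$ is left exact. For these two facts see \cite[6.1.5.2 and the proof of 6.1.5.3]{HTT}.

Let $f:X\to Y$ be a map of presheaves such that $Lf$ is a cover. We claim that $p_!f$ is a cover. Every component of $p_!Y$ contains the image of some $z\in p(c)$ under some map $y(c)\to Y$. Cover $X\times_Yy(c)$ by representables $y(c_a)$. Then $\{c_a\to c\}$ is a covering family in $\Ecal$. Hence $z$ lifts to some $p(c_a)$, and its image in $p_!Y$ lifts to $p_!X$.

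If $Lf$ is an equivalence, the claim applies to $f$ and to all its iterated diagonals, so $p_!f$ is an equivalence in $\Scal$. Therefore $p_!\simeq x^*L$ for a left exact, colimit-preserving functor $x^*$.
\end{proof}

\begin{thm}[Completeness in degree $n$]\label{thm:main}
Let $\Ecal$ be a locally $n$-coherent topos or $\infty$-topos of character at most $\aleph_{n+1}$, for instance one of weight at most $\aleph_{n+1}$. Then a map is a cover as soon as its image under every point is a cover. Consequently, if $\Ecal$ is a topos or a hypercomplete $\infty$-topos, it has enough points.
\end{thm}
\begin{proof}
Let $f:X\to Y$ be a map which is not a cover. There is a map $U\to Y$, with $U$ $n$-coherent, such that the image $V$ of $X\times_YU\to U$ is a proper subobject of $U$. Points preserve pullbacks and images, so it suffices to find a point $x$ such that $x^*V\to x^*U$ is not a cover.

Take $P$ as in Proposition~\ref{prop:split}. Let $\mathbb B$ be the filtered colimit, along pullback, of the Boolean algebras of complemented subobjects of the $P(F)$. Call an element of $\mathbb B$ \emph{negligible} if it has a representative $C\subseteq P(F)$ such that $C\to U$ factors through $V$. The negligible elements form an ideal, which is proper by (1). Choose an ultrafilter $\mathfrak u$ disjoint from it.

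Let $\Lambda$ be the set of pairs $(F,C)$, where $C\subseteq P(F)$ represents an element of $\mathfrak u$. Put $(F,C)\leq(G,C')$ if $F\subseteq G$ and $C'$ is contained in the pullback of $C$. This poset is directed, and $(F,C)\mapsto C$ is a subfunctor of $(F,C)\mapsto P(F)$. Define a left exact functor $p:\Ecal\to\Scal$ by
\[p(W)=\colim_{(F,C)\in\Lambda}\Map(C,W).\]

We check that $p$ preserves covering families. Pulling back along a map $C\to W$, it is enough to show that for $(F,C)\in\Lambda$ and a covering family $\{V_a\to C\}$, some transition map $C'\to C$ factors through some $V_a$. Adjoin the complement of $C$ to obtain a covering family of $P(F)$, and take $P(G)=\coprod C_r$ as in (2). The intersections of the $C_r$ with the pullback of $C$ partition that pullback, so one of them, say $C'$, represents an element of $\mathfrak u$. It is non-empty and maps into $C$, so it does not map into the complement. Hence $C'\to P(F)$ factors through some $V_a$. Since $C\to P(F)$ is a monomorphism, so does $C'\to C$.

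The element of $p(U)$ given by $(\emptyset,U)\in\Lambda$ does not lift to $p(V)$, because no element of $\mathfrak u$ is negligible. Lemma~\ref{lem:points}, applied to $U$ and $V$, gives the required point.

Finally, suppose that every point inverts $f$. Then $f$ and all its iterated diagonals are covers. In a topos or a hypercomplete $\infty$-topos, this means that $f$ is an equivalence.
\end{proof}

\begin{rem}[The limiting case]
If the objects involved are $n$-coherent for every $n$, then $F\mapsto U\times_{Z(\emptyset)}Z(F)$ is already a diagram of the kind required in Proposition~\ref{prop:core}, whatever the size of $S$. This is the step used by Deligne and Lurie, and it explains why their theorems need no cardinality bound.
\end{rem}

\subsection{Sites with weak pullbacks}

We say that a category has \emph{finite weak pullbacks} if every cospan has a finite, possibly empty, set of cones such that every cone factors through one of them. Neither uniqueness nor functoriality is required.

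\begin{cor}[Deligne for weak pullbacks]\label{cor:weak}
Let $(\Ccal,J)$ be an ordinary site in which every covering sieve contains a finite covering family. Then $\Sh(\Ccal,J)$ has enough points in each of the following cases:
\begin{enumerate}
\item every slice of $\Ccal$ has at most $\aleph_1$ objects up to isomorphism;
\item every slice of $\Ccal$ has at most $\aleph_2$ objects up to isomorphism, and $\Ccal$ has finite weak pullbacks.
\end{enumerate}
\end{cor}
\begin{proof}
Each $\ell(c)$ is quasi-compact. If $\Ccal$ has finite weak pullbacks, then for every cospan $d\to c\leftarrow d'$ the object $\ell(d)\times_{\ell(c)}\ell(d')$ is covered by finitely many objects $\ell(e)$, so it is quasi-compact. Lemmas~\ref{lem:slice} and~\ref{lem:check} then show that $\ell(c)$ is $1$-coherent. Now apply Lemma~\ref{lem:weight} and Theorem~\ref{thm:main}, with $n=0$ and $n=1$ respectively.
\end{proof}

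\section{Showing that the bounds are sharp}\label{sec:sharp}

\subsection{Derived limits}

Let $M$ be an inverse system of abelian groups on a directed poset $I$, with transition maps written $v\mapsto v|_i$. The groups $\lim^rM=\Ext^r(\Zbb,M)$ are computed by the complex of cochains $e(i_0,\dots,i_r)\in M_{i_0}$, for $i_0\leq\dots\leq i_r$, with differential
\[\delta e(i_0,\dots,i_{r+1})=e(i_1,\dots,i_{r+1})|_{i_0}+\sum_{s=1}^{r+1}(-1)^se(i_0,\dots,\widehat{i_s},\dots,i_{r+1}).\]
They are also computed by the normalized cochains, which vanish when two consecutive arguments agree. We rely on the following results.

\begin{thm}[Mitchell \cite{Mit}]\label{thm:mitchell}
Let $I$ be a directed poset.
\begin{enumerate}
\item If $I$ has cofinality $\aleph_m$, with $m$ finite, then the constant system $\Zbb$ has projective dimension $m+1$.
\item If $\varphi:\Lambda\to I$ is a monotone map from a directed poset with cofinal image, then $\lim^r_IM\to\lim^r_\Lambda M\varphi$ is an isomorphism for all $r$ and $M$.
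\end{enumerate}
\end{thm}

\begin{lem}[Surjective systems]\label{lem:system}
Let $m\geq1$ and $I=[\omega_m]$. There are inverse systems $A\subseteq N$ on $I$, both with surjective transition maps and with terms of cardinality at most $\aleph_m$, such that $\lim^mA\neq0$ and $\lim^mN=0$.
\end{lem}
\begin{proof}
For a system $M$, put $(\Gamma M)_i=\prod_{j\subseteq i}M_j$, with the projections as transition maps. These are surjective finite products, and $M$ embeds in $\Gamma M$. The system $\Gamma M$ is the image of $(M_j)_j$ under the exact right adjoint of the exact forgetful functor to families of groups. Hence $\lim^r\Gamma M=\prod_j\Ext^r_\Zbb(\Zbb,M_j)=0$ for $r>0$.

Let $0\to M\to F_m\to\dots\to F_0\to\Zbb\to0$ be the truncated bar resolution, in which $(F_r)_i$ is free on the chains $i\subseteq i_0\subseteq\dots\subseteq i_r$. Then $|M_i|\leq\aleph_m$. If $\Ext^{m+1}(\Zbb,M)$ vanished, the inclusion $M\to F_m$ would split and $\Zbb$ would have projective dimension at most $m$. So $\lim^{m+1}M\neq0$ by Theorem~\ref{thm:mitchell}(1). Take $A=\Gamma M/M$, for which $\lim^mA\cong\lim^{m+1}M$, and take $N=\Gamma A$.
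\end{proof}

\subsection{Counterexamples in every degree}

\begin{thm}\label{thm:gerbe}
For every $n\geq0$ there is a non-degenerate, hypercomplete, locally $n$-coherent $\infty$-topos of weight $\aleph_{n+2}$ with no points.
\end{thm}
\begin{proof}
Take $I$ and $A$ as in Lemma~\ref{lem:system}, with $m=n+2$. A non-zero class in $\lim^mA$ is represented by a point $\alpha$ of $\lim_iK(A_i,m)$ outside the component of $0$. Let $B_i$ be the space of paths from $\alpha$ to $0$ in $K(A_i,m)$. This defines a diagram $B:I^\op\to\Scal$ with $B_i\simeq K(A_i,n+1)$. Its transition maps have $n$-connected fibres, because those of $A$ are surjective. By Theorem~\ref{thm:mitchell}(2),
\begin{equation}\label{eq:empty}
\lim\nolimits_\Lambda B\varphi=\emptyset
\end{equation}
for every monotone map $\varphi:\Lambda\to I$ from a directed poset with cofinal image.

\emph{The site.} Let $\Ccal\to I^\op$ be the left fibration classified by $B$. Its objects are pairs $(i,b)$ with $b\in B_i$. A map $(j,b')\to(i,b)$, for $j\supseteq i$, is a path from the image of $b'$ to $b$. Up to equivalence there is one object for each $i$, and the non-empty mapping spaces have the form $K(A_i,n)$. So $\Ccal$ has size at most $\aleph_m$.

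A cospan in $\Ccal$ gives a point of some $B_j\times_{B_i}B_{j'}$. This space is connected and $B_{j\cup j'}$ is non-empty, so the cospan can be completed to a square. Hence the non-empty sieves form a topology. Let $\Ecal$ be the $\infty$-topos of hypercomplete sheaves for it. It is non-degenerate because the empty sieve never covers, and each $\ell(i,b)$ is quasi-compact.

\emph{Sheaves from spaces.} For a map $Y\to B_i$, let $\theta_iY$ be the presheaf whose value at $(j,b)$ is the fibre of $Y$ over the image of $b$ if $j\supseteq i$, and is empty otherwise. Put $Y^\sharp=L\theta_iY$. The functor $Y\mapsto Y^\sharp$ preserves pullbacks and covering families, and it sends a point $b:*\to B_i$ to $\ell(i,b)$.

For $j\supseteq i$, write $Y_j=Y\times_{B_i}B_j$. Then $\theta_jY_j$ is the part of $\theta_iY$ supported on objects whose index contains $j$. Every object of $\Ccal$ is covered by such an object, so $Y_j^\sharp\simeq Y^\sharp$, naturally in $Y$.

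\emph{Coherence.} We prove by induction on $k\leq n$ that $Y^\sharp$ is $k$-coherent whenever $\pi_0Y,\dots,\pi_kY$ are finite at all base points. Taking $Y=*$ then shows that $\Ecal$ is locally $k$-coherent.

For $k=0$, the object $Y^\sharp$ is covered by finitely many objects $\ell(i,b)$. Now assume the claim for some $k<n$, and let $\pi_0Y,\dots,\pi_{k+1}Y$ be finite. By Lemma~\ref{lem:slice}, $\Ecal/Y^\sharp$ is generated by the maps $*^\sharp\to Y_j^\sharp$ given by points of the spaces $Y_j$. Take two such maps, with indices $j$ and $j'$, and put $l=j\cup j'$. Their fibre product is
\[(E\times_{Y_l}E')^\sharp,\]
where $E$ and $E'$ are fibres of $B_l\to B_j$ and $B_l\to B_{j'}$. These two spaces are $n$-connected. The map $Y_l\to Y$ has $n$-connected fibres, so $\pi_rY_l$ is finite for $r\leq k+1$. By the long exact sequence, $\pi_r(E\times_{Y_l}E')$ is finite for $r\leq k$. The fibre product is therefore $k$-coherent, and Lemma~\ref{lem:check} shows that $Y^\sharp$ is $(k+1)$-coherent.

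\emph{Points.} Suppose that $x$ is a point of $\Ecal$. The $\infty$-category of elements of $x^*\ell:\Ccal\to\Scal$ is cofiltered. Indeed, $x^*L$ preserves finite limits of representables, and any such limit is covered by representables. By \cite[5.3.1.16]{HTT}, this $\infty$-category receives a coinitial functor from $\Lambda^\op$ for some directed poset $\Lambda$.

The resulting functor $\Lambda^\op\to\Ccal$ lies over a monotone map $\varphi:\Lambda\to I$, so it defines a point of $\lim_\Lambda B\varphi$. For each $j$, the objects $\ell(i,b)$ with $i\supseteq j$ cover the terminal object, so one of them has non-empty stalk at $x$. Hence $\varphi$ has cofinal image, contradicting \eqref{eq:empty}.

The weight of $\Ecal$ is at most $\aleph_{n+2}$, and it cannot be smaller by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}[Degree zero]\label{rem:zero}
For $n=0$ the site $\Ccal$ is an ordinary category. Its sheaves of sets form a non-degenerate atomic topos of weight $\aleph_2$, generated by quasi-compact objects. The last step of the proof applies unchanged and shows that this topos has no points.
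\end{rem}

\subsection{Coherent generators are not enough}

For $n=1$ the site above is a $(2,1)$-category, whose $2$-cells carry a $3$-cocycle. To obtain an ordinary category, we attach to each object a set of elements and identify parallel arrows which differ by a constant. The cocycle then measures the failure of associativity before the identification.

\begin{para}[A twisted category of sets]\label{para:W}
Take $I$ and $A\subseteq N$ as in Lemma~\ref{lem:system}, with $m=3$. Fix a normalized $3$-cocycle $a$ with values in $A$ which is not a coboundary in $A$. Fix a normalized $2$-cochain $t$ with values in $N$ such that $\delta t=a$, that is,
\begin{equation}\label{eq:dt}
t(j,k,l)|_i-t(i,k,l)+t(i,j,l)-t(i,j,k)=a(i,j,k,l)\in A_i.
\end{equation}

The objects of the category $\Wcal$ are the pairs $(i,X)$, where $i\in I$ and $X$ is a non-empty set. Arrows $(j,Y)\to(i,X)$ exist only for $j\supseteq i$. They are the classes $[f,u]$ of pairs of functions $f:Y\to X$ and $u:Y\to N_i$, where $[f,u]=[f,u+c]$ for every \emph{constant} $c\in A_i$. The composite with $[g,v]:(k,Z)\to(j,Y)$ is
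\[[f,u]\circ[g,v]=[\,fg,\ ug+v|_i+t(i,j,k)\,].\]
This is well defined because $A$ is a subsystem of $N$. The two bracketings of a triple composite differ by the constant \eqref{eq:dt}, so composition is associative. The identities are the arrows $[\id,0]$. We call $[f,u]$ \emph{surjective} if $f$ is.
\end{para}

\begin{lem}[Weak pullbacks]\label{lem:weakpb}
A cospan in $\Wcal$ either has no cones, or has a cone through which all others factor. If one leg of the cospan is surjective, then such a cone exists, and its side opposite to that leg is surjective.
\end{lem}
\begin{proof}
Consider $[f,u]:(j,Y)\to(i,X)$ and $[f',u']:(j',Y')\to(i,X)$. Put $k=j\cup j'$. Let $P$ be the set of tuples $(y,b,y',b')\in Y\times N_j\times Y'\times N_{j'}$ such that $f(y)=f'(y')$ and
\begin{equation}\label{eq:P}
u(y)+b|_i+t(i,j,k)=u'(y')+b'|_i+t(i,j',k).
\end{equation}
If $P\neq\emptyset$, the projections define a cone with vertex $(k,P)$ and sides $[y,b]$ and $[y',b']$. If $f$ is surjective then so is $P\to Y'$, because $N_j\to N_i$ is surjective.

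Now take any cone, with vertex $(l,Z)$ and sides $[g,v]$ and $[g',v']$. Then $l\supseteq k$ and $fg=f'g'$, and the functions
\[ug+v|_i+t(i,j,l)\quad\text{and}\quad u'g'+v'|_i+t(i,j',l)\]
differ by a constant in $A_i$. Put $b=v-t(j,k,l)$ and $b'=v'-t(j',k,l)$. By \eqref{eq:dt},
\[ug+b|_i+t(i,j,k)=ug+v|_i+t(i,j,l)-t(i,k,l)-a(i,j,k,l),\]
and the same holds with primes. So the two sides of \eqref{eq:P}, evaluated on $(g,b,g',b')$, differ by a constant in $A_i$.

Since $A_{j'}\to A_i$ is surjective, we can remove this difference by adding a constant in $A_{j'}$ to $v'$, which does not change $[g',v']$. Then $h=(g,b,g',b')$ maps $Z$ to $P$. In particular $P\neq\emptyset$, and $[h,0]:(l,Z)\to(k,P)$ is the required factorization.
\end{proof}

\begin{thm}\label{thm:qcqs}
There is a non-degenerate Grothendieck topos of weight $\aleph_3$ which is generated by coherent objects and has no points. It is locally finitely presentable.
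\end{thm}
\begin{proof}
By closing off in $\omega$ steps, choose a non-empty subcategory $\Ccal\subseteq\Wcal$ with at most $\aleph_3$ arrows such that:
\begin{itemize}
\item for each object $(i,X)$ of $\Ccal$ and each $j\supseteq i$, the arrow $[\id,0]:(j,X)\to(i,X)$ lies in $\Ccal$;
\item for each cospan in $\Ccal$ which has a cone in $\Wcal$, the category $\Ccal$ contains a cone as in Lemma~\ref{lem:weakpb}, together with a factorization through it of each cone in $\Ccal$.
\end{itemize}
Declare a sieve to be covering if it contains a surjective arrow. Surjective arrows include the identities and are closed under composition, so Lemma~\ref{lem:weakpb} shows that this is a topology. Let $\Ecal$ be its topos of sheaves.

The empty sieve never covers, so $\Ecal$ is non-degenerate. The topology is finitary and $\Ccal$ has finite weak pullbacks, so each $\ell(c)$ is coherent, as in the proof of Corollary~\ref{cor:weak}. A presheaf $X$ is a sheaf if and only if $X(c)\to X(d)\rightrightarrows X(e)$ is an equalizer for each surjective arrow $d\to c$, where $e$ is its weak pullback along itself. Sheaves are therefore closed under filtered colimits, and $\Ecal$ is locally finitely presentable.

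Suppose that $\Ecal$ has a point. By Diaconescu's theorem it is given by a functor $\colim_{\lambda\in\Lambda}\Ccal(c_\lambda,-)$ which sends surjective arrows to surjections, where $\Lambda$ is a directed poset. Write $c_\lambda=(\varphi(\lambda),X_\lambda)$. For all $\lambda$ and $j$, some transition map into $c_\lambda$ factors through the surjective arrow $(\varphi(\lambda)\cup j,X_\lambda)\to c_\lambda$. So the monotone map $\varphi:\Lambda\to I$ has cofinal image.

Choose representatives $(f_{\lambda\mu},u_{\lambda\mu})$ of the transition maps $c_\mu\to c_\lambda$, for $\lambda\leq\mu$. Omitting restriction maps from the notation, functoriality says that $f_{\lambda\mu}f_{\mu\nu}=f_{\lambda\nu}$ and that
\[e(\lambda,\mu,\nu)=u_{\lambda\mu}f_{\mu\nu}+u_{\mu\nu}-u_{\lambda\nu}+(\varphi^*t)(\lambda,\mu,\nu)\]
is a constant in $A_{\varphi(\lambda)}$. Thus $e$ is a $2$-cochain with values in $A\varphi$.

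Given $\lambda\leq\mu\leq\nu\leq\rho$, pick $z\in X_\rho$. In the expression
\[\delta e(\lambda,\mu,\nu,\rho)=e(\mu,\nu,\rho)-e(\lambda,\nu,\rho)+e(\lambda,\mu,\rho)-e(\lambda,\mu,\nu),\]
evaluate the first three terms at $z$ and the last at $f_{\nu\rho}(z)$. The twelve terms involving $u$ cancel in pairs, leaving $\delta e=\varphi^*\delta t=\varphi^*a$. By Theorem~\ref{thm:mitchell}(2), $a$ is then a coboundary in $A$, a contradiction.

The weight of $\Ecal$ is at most $\aleph_3$, and it cannot be smaller by Theorem~\ref{thm:main}.
\end{proof}

In particular, the bound $\aleph_2$ in Corollary~\ref{cor:weak} is optimal. The example also shows that the functorial substitute for pullbacks in \cite[\S4.1]{DLR} cannot be replaced by weak pullbacks.

\subsection{Looking further}

A connection between the existence of points and extensions of ZFC is suggested in \cite[\S3.4]{DLR}. Although our thresholds are provable in ZFC, they give such a connection for sites of the size of the continuum.

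\begin{cor}[Points and the continuum]
For each $n\geq0$, the following are equivalent:
\begin{enumerate}
\item $2^{\aleph_0}\leq\aleph_{n+1}$;
\item every hypercomplete locally $n$-coherent $\infty$-topos of weight at most $2^{\aleph_0}$ has enough points.
\end{enumerate}
For $n=0$ and $n=1$, they are also equivalent to (2) for ordinary topoi.
\end{cor}
\begin{proof}
If (1) holds, apply Theorem~\ref{thm:main}. If it fails, the examples of Theorem~\ref{thm:gerbe}, Remark~\ref{rem:zero} and Theorem~\ref{thm:qcqs} in degree $n$ have weight $\aleph_{n+2}\leq2^{\aleph_0}$.
\end{proof}

\begin{rem}[What remains open]
The conjecture refuted by Marqu\`es has an $\infty$-categorical form: does the hypercompletion of a compactly generated, or exponentiable, $\infty$-topos have enough points? Our results do not decide this beyond the range of Theorem~\ref{thm:main}. Compactness of the generators constrains their colimits, whereas Proposition~\ref{prop:core} needs control of their fibre products.
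\end{rem}

\end{document}
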